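\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\thL}{\theta_{\ell}}
\newcommand{\thH}{\theta_{h}}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{\bf AI-Assisted Signaling with an Arbitrary Distribution of Ability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Vaccari2026} classifies the D1 outcomes of a signaling game in which senders privately buy AI assistance, assuming two ability levels and finitely supported strategies. This paper characterizes all D1 outcomes for every bounded ability distribution, every two-part tariff, and unrestricted mixed strategies. Effort costs need only decrease with ability. An index of how assisted and manual marginal costs interlace bounds the number of signals that different types share, and the bound is sharp. At low usage prices at most one signal is shared, and a single balance equation decides whether a candidate signal and assessment occur in equilibrium. When assistance compresses effort differences proportionally and coverage is unlimited, the classification at these prices has a closed form. Under the original comparative-advantage conditions and an interval of abilities, no fully revealing D1 outcome generates membership revenue.
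\end{abstract}

\section{Introduction}

A committee ranking hundreds of essays faces applicants at every level of ability. Any of them may have paid for an AI subscription, and the committee cannot tell who did. A weak applicant with a subscription may find a further improvement cheaper than a strong applicant without one. Better essays then need not come from better applicants, even if ability lowers the cost of each way of writing.

\citet{Vaccari2026} models this situation with two signals: an artifact that AI can assist, sold under a membership fee and a usage price, and a limited amount of hard evidence. Theorem~1 of that paper determines when separation, pooling, and partial pooling survive the D1 refinement. It assumes two ability levels, strategies with finite support, and several comparative-advantage inequalities. With two types there is one imitation constraint and one relevant adoption threshold. With more types, the sender who adopts, the sender whose presence deters a deviation, and the senders who pool can all differ, and they must be determined together.

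This paper removes the three restrictions. Ability may be discrete, continuous, or a mixture of the two. Theorem~\ref{thm:main} shows that the shared signals and their assessments determine every type's payoff. That payoff is a Riley payoff in which the shared signals serve as outside options. The number of shared signals is at most the \emph{depth} of the offer, an index computed from the cost parameters. At depth zero, all D1 outcomes separate. At depth one, which covers low usage prices, Bayes' rule at the shared signal is the only equilibrium condition left to check.

One might hope that a single shared signal always suffices, as it does for the outcomes selected with two types. Proposition~\ref{prop:sharp} shows that it does not. For each $n$, there is an economy of depth $n$ in which every D1 outcome has exactly $n$ shared signals. There is also an economy in which every D1 outcome has uncountably many.

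Under comparative advantage, the solution becomes explicit. If abilities fill an interval, Proposition~\ref{prop:connected} finds the exact range of fees that permit separation, at every usage price. Nobody pays a positive fee in a separating outcome, so the separating subscriptions of the two-type model depend on the gap between the types. If assistance compresses effort differences proportionally, coverage is unlimited, and usage is cheap, Theorem~\ref{thm:closed} lists all D1 outcomes for any distribution. The pool consists of an interval of subscribers and an interval of manual producers. Types between the two intervals can reveal themselves with a worse artifact than the one their inferiors submit.

\paragraph{Related literature.}

The model, the use of assessment thresholds to apply D1, and the notion of recovery expenditure come from \citet{Vaccari2026}. \citet{CetemenOzdenoren2026} also study signaling with purchased AI input. In their setting marginal signaling cost falls with type, and D1 eliminates pooling.

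The analysis belongs to the tradition of \citet{Spence1973} and \citet{Riley1979}. \citet{ChoSobel1990} and \citet{Ramey1996} characterize D1 outcomes with many types under single-crossing conditions. The closest results without single crossing are those of \citet{CIS2022a,CIS2022b}. They treat one-dimensional signals and indifference curves that cross at most twice, and they find that low types separate while high types pool in pairs. Here the cost advantage of a higher type can rise, fall, and rise again. Indifference curves can therefore cross three times, and the highest types can separate above the pool. Proposition~\ref{prop:sharp}(ii) uses their idea of pairwise pooling. A pool with separation on both sides also appears, for a different reason, in \citet{Bernheim1994}.

Several tools are adapted from earlier work. The recursion defining Riley payoffs follows \citet{Engers1987} and \citet{MaskinTirole1992}, with outside options added. Its uniqueness proof resembles comparison arguments for viscosity solutions \citep{CIL1992}. Existence of refined equilibria in a class of infinite signaling games is due to \citet{Manelli1997}. I include a direct existence proof using the perturbation of \citet{AzevedoGottlieb2017}, whose competitive equilibria satisfy an analogue of condition \eqref{eq:proof} below. \citet{ChoSobel1990} observed that D1 and the never-a-weak-best-response test agree in monotonic games.

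Section~\ref{sec:model} presents the model, Section~\ref{sec:general} the general characterization, and Section~\ref{sec:explicit} the explicit solutions. All proofs are in the appendix.

\section{The model}
\label{sec:model}

\paragraph{Players and information.}

A sender privately knows its ability $\theta$, drawn from a Borel distribution $G$ with compact support $\Theta\subset\mathbb R$. Write $\thL=\min\Theta$, $\thH=\max\Theta$, and $\Delta=\thH-\thL>0$. The sender chooses a signal $s=(q,\tau)\in S=[0,\infty)\times[0,Q]$. Here $q$ is artifact quality, $\tau$ is hard evidence, and $Q\geq0$ is verification capacity. The receiver sees $s$ and does not see the production method.

\paragraph{Production and tariffs.}

A unit of quality takes effort $\kappa(\theta)$ by hand and $\epsilon(\theta)$ with assistance. A unit of hard evidence takes effort $\rho(\theta)$. Assistance covers at most $L\in(0,\infty]$ units and is sold at a public fee $F\geq0$ and usage price $p\geq0$. Put $e(\theta)=p+\epsilon(\theta)$. Manual, assisted, and minimized costs are
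\begin{align*}
M(s,\theta)&=\kappa(\theta)q+\rho(\theta)\tau,\\
A(s,\theta)&=M(s,\theta)+F-[\kappa(\theta)-e(\theta)]\min\{q,L\},\\
c(s,\theta)&=\min\{M(s,\theta),A(s,\theta)\}.
\end{align*}
With two types, these are the costs in \citet{Vaccari2026}. The following assumption holds throughout.

\begin{assumption}
\label{ass:monotone}
The functions $\kappa$, $\epsilon$, and $\rho$ are positive, continuous, and strictly decreasing on $\Theta$.
\end{assumption}

\paragraph{Payoffs and equilibrium.}

The receiver has quadratic loss, so its assessment $a(s)$ is the posterior mean of ability. The sender obtains $a(s)-c(s,\theta)$. An equilibrium consists of Borel kernels for signals and beliefs. Beliefs are a version of the conditional distribution of $\theta$ given $s$, and every type uses optimal signals with probability one. Let $U(\theta)$ be the equilibrium payoff.

At a signal outside the support of the signal distribution, D1 deletes type $\theta$ if some other type gains strictly on a nonempty set of assessments in $[\thL,\thH]$ that includes all those at which $\theta$ gains weakly \citep{BanksSobel1987,ChoKreps1987}. Beliefs must be concentrated on the remaining types. The never-a-weak-best-response test (NWBR) deletes $\theta$ if every assessment that leaves it indifferent gives some other type a strict gain. It imposes nothing when it would delete all types.

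A \emph{D1 outcome} is the joint distribution $\nu$ of $(\theta,s)$ in an equilibrium satisfying D1. Its \emph{shared signals} are the points in the support of the measure
\[
B\longmapsto\nu\{s\in B,\ \theta\neq a(s)\}.
\]
The outcome \emph{separates} if this measure is zero. No further selection rule is imposed.

\section{Signaling with many ability levels}
\label{sec:general}

\subsection{Thresholds and Riley payoffs}

Given a continuous function $U$ on $\Theta$, type $\theta$'s \emph{threshold} at $s$ is $U(\theta)+c(s,\theta)$. This is the assessment that would just compensate it for sending $s$. Define
\[
\gamma_U(s)=\min_{\theta\in\Theta}\{U(\theta)+c(s,\theta)\},
\]
and let $T_U(s)$ be the set of minimizers. I drop the subscript when $U$ is clear. Call $U$ \emph{D1-proof} if it is continuous and
\begin{equation}
\label{eq:proof}
\min T_U(s)\leq\gamma_U(s)\quad\text{for every }s\in S.
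\end{equation}

\begin{lemma}
\label{lem:test}
A distribution $\nu$ with ability marginal $G$ is a D1 outcome with payoff $U$ if and only if $U$ is D1-proof and, $\nu$-almost surely,
\begin{equation}
\label{eq:onpath}
\theta\in T_U(s)\quad\text{and}\quad\E[\theta\mid s]=\gamma_U(s).
\end{equation}
Every D1 outcome has supporting beliefs that satisfy both D1 and NWBR at every signal.
\end{lemma}

A signal \emph{reveals} type $\theta$ under $U$ if $\theta\in T_U(s)$ and $\gamma_U(s)=\theta$. A correct assessment at that signal gives $\theta$ the payoff $U(\theta)$ and offers no type a strict gain.

A \emph{contract} is a pair $(s,m)$ of a signal and an assessment. For a compact set $\C\subset S\times[\thL,\thH]$ of contracts, let $P_\C(\theta)=\max_{(s,m)\in\C}\{m-c(s,\theta)\}$, with $P_\varnothing=-\infty$.

\begin{lemma}
\label{lem:riley}
There is exactly one function $U=U_\C$ with the following properties.
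\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $U$ is D1-proof and $U\geq P_\C$.
\item If $U(\theta)>P_\C(\theta)$, some signal $s$ has $\theta\in T_U(s)$ and $\gamma_U(s)\leq\theta$.
\end{enumerate}
It is the least function satisfying \textup{(R1)}. If the types are $\theta_1<\dots<\theta_n$, its values $u_i$ are given recursively by
\begin{equation}
\label{eq:recursion}
u_i=\max\Big\{P_\C(\theta_i),\ \max_{s\in S}\Big[\min\big\{\theta_i,\ \min_{j<i}[u_j+c(s,\theta_j)]\big\}-c(s,\theta_i)\Big]\Big\}.
\end{equation}
In general, it is the uniform limit of these values along any finite sets $\Theta_n\subseteq\Theta$ that contain $\thL$ and converge to $\Theta$ in Hausdorff distance.
\end{lemma}

I call $U_\C$ the \emph{Riley payoff relative to $\C$}. Each type takes the better of its outside option and the best contract that neither overstates its ability nor attracts a lower type. The function depends on $G$ only through $\Theta$.

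\subsection{Separating and shared outcomes}

A pair of types $\theta<\theta'$ is a \emph{reversal} if
\[
e(\theta)\leq\kappa(\theta')\quad\text{and}\quad 0<F<[\kappa(\theta)-e(\theta)]L.
\]
The lower type adopts before coverage runs out, and its assisted marginal cost is no greater than the higher type's manual one. The \emph{depth} $N\in\{0,1,\dots,\infty\}$ is the supremum of the lengths of sequences of reversals $(\theta_1,\theta_1'),\dots,(\theta_n,\theta_n')$, repetitions allowed, such that
\[
\kappa(\theta'_{i+1})\leq e(\theta_i)\quad\text{for all }i<n.
\]
Let $\omega$ be the supremum of $\theta'-\theta$ over reversals, with $\omega=0$ if there are none.

Whenever $p+\epsilon(\thL)<\kappa(\thH)$, the depth is at most one, however many types there are. With two types, a reversal is exactly the shared-signal regime of \citet{Vaccari2026}. The depth is then zero outside that regime, one when its price inequality is strict, and infinite at its price boundary $p+\epsilon(\thL)=\kappa(\thH)$.

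Call a signal \emph{underrating} if $\max T_U(s)>\gamma_U(s)$.

\begin{lemma}
\label{lem:underrating}
Let $U$ be D1-proof, let $s=(q,\tau)$ be underrating, and put $\theta'=\max T(s)$. Then $\tau=Q$, $0<q<L$, and $\theta'$ strictly prefers manual production at $s$. There is a type $\theta\in T(s)$ with $\theta\leq\gamma(s)$ such that assistance minimizes its cost at $s$ and $(\theta,\theta')$ is a reversal. At most $N$ signals are underrating.
\end{lemma}

\begin{theorem}
\label{thm:main}
Under Assumption~\ref{ass:monotone}, the following hold for every ability distribution, tariff, coverage, and capacity.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A D1 outcome exists. Every D1 outcome has at most $N$ shared signals, each with $\tau=Q$, and satisfies $\theta-a(s)\leq\omega$ almost surely.

\item A distribution with ability marginal $G$ is a D1 outcome if and only if there is a compact set $\C$ such that almost every sender obtains $U_\C(\theta)$, either from a contract in $\C$ or from being correctly assessed at a signal that reveals it under $U_\C$, and these assessments obey Bayes' rule. One can take $\C$ to be the shared signals with their assessments.

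\item Every D1 payoff is at least $U_\varnothing$. A separating D1 outcome exists if and only if every type has a revealing signal under $U_\varnothing$, and its payoff is then $U_\varnothing$. If $N=0$, every D1 outcome separates.

\item Suppose $N\leq1$. For any contract $(s,m)\in S\times[\thL,\thH]$, put $U=U_{\{(s,m)\}}$. Let $I=\{\theta:U(\theta)=m-c(s,\theta)\}$, and let $J$ be the types in $I$ with no revealing signal. Some D1 outcome shares $s$ at assessment $m$ if and only if a Borel function $\alpha$ satisfies
\begin{equation}
\label{eq:balance}
\mathbf 1_J\leq\alpha\leq\mathbf 1_I
\quad\text{and}\quad
\int(\theta-m)\alpha\,dG=0<\int|\theta-m|\alpha\,dG.
\end{equation}
The nonseparating D1 outcomes are exactly those in which, for such a triple $(s,m,\alpha)$, type $\theta$ sends $s$ with probability $\alpha(\theta)$ and otherwise sends signals that reveal it.
\end{enumerate}
\end{theorem}

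In part (iv), the types in $I$ are willing to share and those in $J$ must share. Pure pooling is the case $\alpha\equiv1$. Once \eqref{eq:balance} holds, every type outside $I$ automatically has a revealing signal, and no deviation needs a separate check.

The bound in part (i) cannot be lowered, even by selecting among equilibria.

\begin{proposition}
\label{prop:sharp}
There are economies with $Q=0$, $L=\infty$, and $\kappa-\epsilon$ strictly decreasing that have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any given integer $n\geq1$, there are $2n+1$ types, the depth is $n$, and every D1 outcome has exactly $n$ shared signals.
\item Ability has a density, and every D1 outcome has uncountably many shared signals.
\end{enumerate}
\end{proposition}

\section{Explicit solutions under comparative advantage}
\label{sec:explicit}

\subsection{The order of the two signals}

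\begin{assumption}
\label{ass:advantage}
The functions $\kappa$, $\epsilon$, and $\rho$ extend to positive $C^1$ functions on $[\thL,\thH]$ with
\[
\kappa'<\epsilon'<0\quad\text{and}\quad\rho'/\rho<\min\{\kappa'/\kappa,\ \epsilon'/\epsilon\}.
\]
\end{assumption}

Assistance narrows effort differences, and ability matters proportionally most for hard evidence. Linear interpolation of any two types satisfying Assumption~1 of \citet{Vaccari2026} gives functions with these properties.

The \emph{path} is the set of signals with $q=0$ or $\tau=Q$. Index it by $z\geq-Q$, where $z$ stands for $(\max\{z,0\},\,Q+\min\{z,0\})$. The origin is $z=-Q$, and a positive $z$ is artifact quality at full capacity.

\begin{lemma}
\label{lem:path}
Under Assumption~\ref{ass:advantage}, a continuous $U$ is D1-proof if \eqref{eq:proof} holds on the path. If $U$ is D1-proof, every signal with $\max T(s)\geq\gamma(s)$ lies on the path.
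\end{lemma}

\begin{corollary}
\label{cor:finite}
Under Assumption~\ref{ass:advantage}, there is at most one separating D1 outcome. In any D1 outcome, almost every type uses at most $N+1$ signals.
\end{corollary}

Both uniqueness claims in Theorem~1 of \citet{Vaccari2026} concern offers with $N\leq1$. They therefore hold among all D1 outcomes, without the finite-support qualification.

For $a\geq\thL$, let $\fl a=\max\{\theta\in\Theta:\theta\leq a\}$. Fix a method $j\in\{M,A\}$ and a starting contract $(z_0,a_0)$ with $a_0\geq\thL$. Its \emph{Riley schedule} is the Lipschitz solution on $[z_0,\infty)$ of
\begin{equation}
\label{eq:schedule}
\phi(z_0)=a_0,\qquad\phi'(z)=\partial_z j(z,\fl{\phi(z)})\quad\text{almost everywhere}.
\end{equation}
Marginal cost is piecewise constant in $z$, so the variables separate and the solution is unique. For example, with $j=M$ and $z_0\geq0$,
\[
z-z_0=\int_{a_0}^{\phi(z)}\frac{dt}{\kappa(\fl t)}.
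\]
The associated \emph{branch} is
\[
R_j[z_0,a_0](\theta)=\max_{z\geq z_0}\{\phi(z)-j(z,\theta)\}.
\]
The derivative of the maximand has the sign of $\theta-\fl{\phi(z)}$. Hence, for any $a\geq\thL$,
\begin{equation}
\label{eq:attain}
\text{type }\fl a\text{ attains its maximum at }\phi^{-1}(\max\{a,a_0\}).
\end{equation}
Write $\phi_0$ and $R_0$ for the manual schedule and branch starting at $(-Q,\thL)$. They describe Riley separation without AI.

\subsection{An interval of abilities}

Let $F^*$ be the most that any type would pay for membership when facing the signals used without AI:
\[
F^*=\max_{\substack{\theta\in\Theta\\-Q\leq z\leq\phi_0^{-1}(\thH)}}
\Big\{\phi_0(z)-M(z,\theta)+[\kappa(\theta)-e(\theta)]\min\{z_+,L\}-R_0(\theta)\Big\},
\]
where $z_+=\max\{z,0\}$.

\begin{proposition}
\label{prop:connected}
Suppose Assumption~\ref{ass:advantage} holds and $\Theta=[\thL,\thH]$. For any $p$, $L$, and $Q$, a separating D1 outcome exists if and only if $F=0$ or $F\geq F^*$. When $F>0$, that outcome is Riley separation without AI, and every type strictly prefers manual production at its own signal.
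\end{proposition}

The lowest subscriber would have a smaller cost advantage over its neighbors than the manual producers just below it, which incentive compatibility forbids. With two types, the high type can instead jump over the range in which its advantage is reduced. The positive-fee separating tariffs in Proposition~2 of \citet{Vaccari2026} thus have no counterpart with an interval of abilities. There, any D1 outcome that yields membership revenue conceals some information.

\subsection{Proportional assistance}

Suppose now that, for constants $b\in\mathbb R$ and $\lambda\in(0,1)$,
\begin{equation}
\label{eq:regime}
e=b+\lambda\kappa,\qquad L=\infty,\qquad F>0,\qquad e(\thL)<\kappa(\thH).
\end{equation}
The first condition says that assistance scales all effort differences by $\lambda$. With two types it follows from Assumption~\ref{ass:advantage}. For $z\geq0$,
\begin{equation}
\label{eq:twin}
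A(z,\theta)=F+bz+M(\lambda z,\theta),
\end{equation}
so each assisted contract gives all types the same payoffs as some manual contract.

For a candidate shared quality $x>0$ and assessment $m\geq\thL$, put
\begin{gather*}
P_M(\theta)=m-M(x,\theta),\qquad P_A(\theta)=m-A(x,\theta),\\
m^-=m-F-bx,\qquad E(x)=F+bx/\lambda,
\end{gather*}
and define
\begin{equation}
\label{eq:V}
V(\theta)=
\begin{cases}
\max\{R_0(\theta),\ R_M[\lambda x,m^-](\theta),\ P_M(\theta)\},&\theta\leq m,\\[3pt]
R_A[x/\lambda,\ m+E(x)](\theta),&\theta>m.
\end{cases}
\end{equation}
Call $(x,m)$ \emph{admissible} if
\[
m^-\geq\thL,\qquad V=P_A\text{ at some type }\theta\leq m,\qquad V(\fl m)=P_M(\fl m).
\]
These conditions involve only the first line of \eqref{eq:V}. They imply $E(x)>0$, so the second line is then well defined.

\begin{theorem}
\label{thm:closed}
Suppose Assumption~\ref{ass:advantage} and \eqref{eq:regime} hold. Let $G$ and $Q$ be arbitrary.
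\begin{enumerate}[label=\textup{(\roman*)}]
\item The equation $\phi_0(x)-\phi_0(\lambda x)=F+bx$ has a unique positive root $x_0$. Put $m_0=\phi_0(x_0)$. A separating D1 outcome exists if and only if
\[
\Theta\cap\big(m_0,\ m_0+E(x_0)\big)=\varnothing.
\]
\item The nonseparating D1 outcomes are exactly those of Theorem~\ref{thm:main}(iv) with $s=(x,Q)$, $(x,m)$ admissible, $U=V$, and $\alpha$ satisfying \eqref{eq:balance}.
\item In those outcomes, $I$ is the union of two intervals of $\Theta$: the assisted types $\{V=P_A\}$ and, weakly above them, the manual types $\{V=P_M\}$. Types in $(m,m+E(x))$ share with probability one. Types above $m+E(x)$ separate with assistance. All other types outside $I$ separate manually, at signals below $x$.
\end{enumerate}
\end{theorem}

With two types and $m<\thH$, admissibility says that $x=F/[\kappa(\thL)-e(\thL)]$ and $m\geq\thL+v$, where $v=M(x,\thL)$. The number $E(x)$ is then the recovery expenditure of \citet{Vaccari2026}. If $\pi$ is the high-type share, \eqref{eq:balance} gives pooling when $v\leq\pi\Delta$ and $E\geq(1-\pi)\Delta$. It gives the partial pool containing all high types when $\pi\Delta<v<\Delta$ and $E\geq\Delta-v$. Separation fails when $v<\Delta<v+E$. These are the conditions of that paper's Theorem~1. With many types, $E$ measures the width of the band of abilities that cannot escape the pool.

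\paragraph{An example.}

Let ability be uniform on $[0,1]$, with $\kappa(\theta)=2-\theta$, $\epsilon=\kappa/10$, $Q=p=0$, and $F=0.475$. There is a D1 outcome with $x\approx0.303$ and $m=0.575$. Types in $[0,0.1]$ produce $x$ with assistance, and types in $[0.3,1]$ produce it by hand. Types in $(0.1,0.3)$ submit worse artifacts and are identified, so they are assessed below the weakest senders. The same offer supports a continuum of D1 outcomes, which identify different sets of types. Appendix~\ref{app:example} verifies these claims.

\section{Conclusion}

For any bounded ability distribution, D1 payoffs under privately purchased assistance are Riley payoffs relative to the shared contracts, and the depth of the offer sharply bounds the number of those contracts. At depth one, the classification reduces to one balance equation. At greater depth, Theorem~\ref{thm:main}(ii) is exact but implicit, and I have no closed form. The provider's pricing problem with many types also remains open. Proposition~\ref{prop:connected} and the example show two ways in which it will differ from the two-type problem: membership revenue can require concealment, and one offer can support many degrees of concealment.

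\appendix
\numberwithin{equation}{section}

\section{Signaling preliminaries}

The set $K=\{s:c(s,\thH)\leq\Delta\}$ is compact. For continuous $U$, the function $\gamma$ is continuous and $T$ has a closed graph. If $U$ is D1-proof, then \eqref{eq:proof} at the origin gives $U\geq\thL$. In that case $\gamma\geq\thL$, and every signal with $\gamma(s)\leq\thH$ belongs to $K$. In particular, the pairs $(\theta,s)$ such that $s$ reveals $\theta$ form a compact set. Lexicographic minima provide Borel selections from compact subsets of $\Theta\times K$.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
\textit{Necessity.} The origin guarantees $U\geq\thL$. Thus $U(\theta)=\sup_{s\in K}\{a(s)-c(s,\theta)\}$, which is continuous because $c$ is uniformly continuous on $K\times\Theta$. Optimality gives $a\leq\gamma$ everywhere and $U(\theta)+c(s,\theta)=a(s)$ almost surely. This proves \eqref{eq:onpath}. The set of signals satisfying \eqref{eq:proof} is closed and, by \eqref{eq:onpath}, has probability one. It therefore contains the support of the signal distribution.

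Outside the support, \eqref{eq:proof} is immediate if $\gamma(s)\geq\thH$. Otherwise, a type in $T(s)$ gains strictly at every assessment in $(\gamma(s),\thH]$. A type outside $T(s)$ gains weakly only within that set, so D1 deletes it. Hence $\min T(s)\leq a(s)\leq\gamma(s)$.

\textit{Sufficiency.} Take a conditional distribution of $\theta$ given $s$. Outside a Borel null set, it is concentrated on $T(s)$ and has mean $\gamma(s)$. On that null set, replace it by the distribution on $\{\min T(s),\max T(s)\}$ with mean $\min\{\gamma(s),\max T(s)\}$, which exists by \eqref{eq:proof}. Then $a=\min\{\gamma,\max T\}$ everywhere, so no type can obtain more than $U$.

The set $\{(\theta,s):\theta\in T(s),\ \gamma(s)\leq\max T(s)\}$ is compact and has $\nu$-probability one. Its projection is consequently all of $\Theta$. Each type obtains $U(\theta)$ on its section of this set. Disintegrate $\nu$ by type, and use a Borel selection from these sections on the exceptional null set of types. This gives an equilibrium with outcome $\nu$.

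Beliefs are always concentrated on $T(s)$. If $\gamma(s)\leq\thH$, these types are indifferent at the assessment $\gamma(s)$, where nobody gains strictly, so neither test deletes them. If $\gamma(s)>\thH$, neither test restricts beliefs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:riley}]
\textit{Comparison.} Let a continuous $U$ satisfy (R2), and let $W$ satisfy (R1). Suppose $\eta=\max(U-W)>0$, and let $\theta^*$ be the smallest maximizer. Since $U(\theta^*)>P_\C(\theta^*)$, some $s$ has $\theta^*\in T_U(s)$ and $\gamma_U(s)\leq\theta^*$. For every $\theta$,
\[
W(\theta)+c(s,\theta)\geq U(\theta)+c(s,\theta)-\eta\geq\gamma_U(s)-\eta.
\]
Both inequalities bind at $\theta^*$, and the first is strict below $\theta^*$. Thus $\min T_W(s)=\theta^*>\gamma_W(s)$, a contradiction. Hence $U\leq W$, which proves uniqueness and minimality. The argument uses no special property of the cost function or signal set.

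\textit{Finitely many types.} Evaluating \eqref{eq:recursion} at the origin shows inductively that $u_i\geq\thL$ and that the inner maximum is attained in $K$. Suppose $\theta_i=\min T(s)>\gamma(s)$. Then the minimum in \eqref{eq:recursion} at $s$ exceeds $\gamma(s)=u_i+c(s,\theta_i)$, contradicting the definition of $u_i$. This proves (R1).

If $u_i>P_\C(\theta_i)$, take a maximizing $s$ and put $a=u_i+c(s,\theta_i)\leq\theta_i$. The types $\theta_1,\dots,\theta_i$ have thresholds at least $a$ at $s$. By \eqref{eq:recursion} and induction, so do all higher types. Hence $\gamma(s)=a$, which proves (R2).

\textit{General types.} Let $\gamma_n$ be the minimum threshold for the solution on $\Theta_n$. By (R2), the function
\[
U_n(\theta)=\max\Big\{P_\C(\theta),\ \max_{s\in K}[\gamma_n(s)-c(s,\theta)]\Big\}
\]
extends that solution to $\Theta$. These functions are bounded and equicontinuous. Along a subsequence, $U_n\to U$ uniformly and $\gamma_n\to\gamma_U$ locally uniformly. For each $s$, a limit point of the smallest minimizers in $\Theta_n$ verifies \eqref{eq:proof}, so (R1) holds. If $U(\theta)>P_\C(\theta)$, choose $\theta_n\in\Theta_n$ tending to $\theta$. For large $n$, (R2) supplies a signal in $K$ for $\theta_n$, and a limit point of these signals verifies (R2) for $\theta$. Uniqueness gives convergence of the whole sequence.
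\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:underrating}]
Obtain $s_n$ from $s$ by adding $1/n$ to a coordinate that can be increased. Let $\theta_n=\min T(s_n)\leq\gamma(s_n)$. Along a subsequence, $\theta_n\to\theta\in T(s)$, with $\theta\leq\gamma(s)<\theta'$. Because $\theta_n\in T(s_n)$ and $\theta'\in T(s)$,
\begin{equation}
\label{eq:increment}
c(s_n,\theta_n)-c(s,\theta_n)\leq c(s_n,\theta')-c(s,\theta').
\end{equation}
This is impossible for large $n$ if the cost increment is strictly decreasing in ability. The increment is $\rho/n$ for hard evidence. For quality, it is $\kappa/n$ if $q\geq L$, and $\min\{\kappa,e\}/n$ if $q<L$ and $F=0$. Hence $\tau=Q$, $q<L$, and $F>0$.

Now increase quality. Along a further subsequence, one method is cheapest for every $\theta_n$ at $s_n$, and hence for $\theta$ at $s$. Let $k\in\{\kappa,e\}$ be its marginal cost. Let $\tilde k$ be the marginal cost of any method that is cheapest for $\theta'$ at $s$. The left side of \eqref{eq:increment} is at least $k(\theta_n)/n$, and the right side is at most $\tilde k(\theta')/n$. Thus $k(\theta)\leq\tilde k(\theta')$.

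If assistance were cheapest for $\theta'$, then $F>0$ would give $e(\theta')<\kappa(\theta')$. It would follow that $e(\theta')<\min\{e(\theta),\kappa(\theta)\}$, a contradiction. So $\theta'$ strictly prefers manual production. Since $\kappa(\theta)>\kappa(\theta')$, the method found for $\theta$ is assistance, and $e(\theta)\leq\kappa(\theta')$. Moreover $0<F\leq[\kappa(\theta)-e(\theta)]q$. Hence $q>0$ and $(\theta,\theta')$ is a reversal.

Finally, take underrating signals $s_1,s_2$ with $q_1<q_2$, and let $(\theta_i,\theta_i')$ be their reversals. Using the assisted threshold of $\theta_1$ and the manual threshold of $\theta_2'$ as upper bounds on $\gamma$ gives
\[
\kappa(\theta_2')(q_2-q_1)\leq\gamma(s_2)-\gamma(s_1)\leq e(\theta_1)(q_2-q_1).
\]
Any $n$ underrating signals, ordered by quality, therefore give a sequence of length $n$ as in the definition of depth.
\end{proof}

\section{Proofs of the general signaling results}

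\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Existence.} Take finitely supported distributions $G_n$ on $\Theta$ converging weakly to $G$. Take finite sets $K_n\subset K$ that contain the origin and converge to $K$. At each signal in $K_n$, place a mass $1/(n|K_n|)$ of nonstrategic senders with ability $\thH$. Posterior means are then continuous in the strategic senders' strategy, so Kakutani's theorem gives an equilibrium. Let $\nu_n$ be the strategic senders' outcome and $a_n$ the assessment.

Define $U_n(\theta)=\max_{s\in K_n}\{a_n(s)-c(s,\theta)\}\in[\thL,\thH]$ on all of $\Theta$. If strategic senders use $s$, then $\gamma_{U_n}(s)=a_n(s)$, and the lowest of them has ability at most $a_n(s)$. At any other $s\in K_n$, we have $\gamma_{U_n}(s)\geq a_n(s)=\thH$. So \eqref{eq:proof} holds on $K_n$. Optimality and Bayes' rule give, for each continuous $f$ on $K$,
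\[
\int(U_n+c-\gamma_{U_n})\,d\nu_n=0,
\qquad
\Big|\int f(s)[\theta-\gamma_{U_n}(s)]\,d\nu_n\Big|\leq\frac{\Delta\|f\|_\infty}{n}.
\]
By equicontinuity and compactness, a subsequence has $U_n\to U$ uniformly and $\nu_n\to\nu$ weakly. The limit satisfies \eqref{eq:onpath}, and it satisfies \eqref{eq:proof} on $K$. Outside $K$, we have $\gamma_U>\thH$. Lemma~\ref{lem:test} applies.

\textit{The rest of part (i).} On the event that $s$ is not underrating, $\theta\leq\gamma(s)=\E[\theta\mid s]$, so $\theta=\gamma(s)$ almost surely. The shared signals thus lie in the closure of the underrating signals. When $N<\infty$, they are themselves underrating. All three claims follow from Lemma~\ref{lem:underrating}.

\textit{Part (ii).} Take a D1 outcome with payoff $U$, and let $\C=\{(s,\gamma_U(s)):s\text{ is shared}\}$. This set is compact, and $U\geq P_\C$. Almost every sender uses a shared signal or is correctly assessed at a revealing one. The types that have $U=P_\C$ or have a revealing signal form a closed set of probability one, which must be $\Theta$. So (R1) and (R2) hold, and $U=U_\C$.

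Conversely, suppose $\theta$ obtains $U_\C(\theta)$ from $(s,m)\in\C$. Since $U_\C\geq P_\C$, we have $\gamma(s)=m$ and $\theta\in T(s)$. At a revealing signal, the assessment also equals $\gamma(s)$ and $\theta\in T(s)$. Bayes' rule then gives \eqref{eq:onpath}.

\textit{Part (iii).} The lower bound is the minimality in Lemma~\ref{lem:riley}. For a separating outcome, the proof of part (ii) with $\C=\varnothing$ shows that $U=U_\varnothing$ and that every type has a revealing signal. Conversely, a Borel selection of revealing signals satisfies \eqref{eq:onpath}. The claim for $N=0$ follows from part (i).

\textit{Part (iv).} A nonseparating outcome has exactly one shared signal $s$. Let $m$ be its assessment and $\alpha(\theta)$ the probability that $\theta$ sends it. Part (ii) gives the stated form and \eqref{eq:balance}, after changing $\alpha$ on a null set.

Conversely, \eqref{eq:balance} implies that $I$ contains a type above $m$. Then $\gamma(s)=m$, $T(s)=I$, and $s$ is underrating. By Lemma~\ref{lem:underrating}, no other signal is. For $\theta\notin I$, (R2) gives a signal $s'$ with $\theta\in T(s')$ and $\gamma(s')\leq\theta$. Since $s'\neq s$, it is not underrating, so it reveals $\theta$. The prescribed strategy is therefore feasible. It satisfies Bayes' rule at $s$ by \eqref{eq:balance}, because the only type that $s$ could reveal is $m$. All other senders are correctly assessed, so Lemma~\ref{lem:test} applies.
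\end{proof}

\subsection{Economies with many shared signals}

In both constructions, $p=Q=0$ and $L=\infty$, and I identify a signal with its quality.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
Let $\eta=1/(12n)$. The types are equally likely, with $\theta_0=0$, $\theta_{2i-1}=i$, and $\theta_{2i}=i+\eta$ for $1\leq i\leq n$. Set
\[
x_0=\tfrac13,\qquad x_{2i-1}=i-\tfrac13,\qquad x_{2i}=i+\tfrac13,\qquad d_j=F/x_j.
\]
Define marginal costs by $e_j=\kappa_j-d_j$, $e_{2n}=1$, and
\[
\kappa_j-\kappa_{j+1}=
\begin{cases}
d_j-d_{j+1}/2,&j\text{ odd},\\
2d_j,&j\text{ even}.
\end{cases}
\]
The sequences $\kappa_j$, $e_j$, and $d_j$ strictly decrease, and type $\theta_j$ adopts at quality $x_j$. We have $e_j<\kappa_{j+1}$ for odd $j$ and $e_j>\kappa_{j+1}$ for even $j$. The reversals are therefore the pairs $(i,i+\eta)$, the depth is $n$, and $\omega=\eta$. Choose $F>0$ so small that all marginal costs lie in $[1,1+\eta]$.

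Take a D1 outcome. By Lemma~\ref{lem:underrating}, each shared assessment lies in some interval $[i,i+\eta)$ with $i\geq1$. Bayes' rule gives $\E(a-\theta)_+=\E(\theta-a)_+\leq\eta$. Since $\eta<1/[2(2n+1)]$, no type is overrated by $1/2$ or more with probability one. Type $0$ thus has a revealing signal. It follows that $\gamma(0)=0$ and $q\leq\gamma(q)\leq(1+\eta)q$.

Suppose no shared assessment lies in $[i,i+\eta)$. Types $i$ and $i+\eta$ cannot use a lower shared signal, because $\omega=\eta$. They also cannot use higher shared signals with probability one. So they have revealing signals $q<q'$, both in
\[
[i/(1+\eta),\ i+\eta]\subset(x_{2i-1},x_{2i}).
\]
On this interval, type $i$ uses assistance and type $i+\eta$ does not. Their incentive constraints give $\kappa_{2i}(q'-q)\leq\eta\leq e_{2i-1}(q'-q)$, contradicting $e_{2i-1}<\kappa_{2i}$. There are thus at least $n$ shared signals, and Theorem~\ref{thm:main}(i) gives equality.
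\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii)]
Let $F=2$ and $\eta=1/1000$. Ability has density $1-\eta$ on the \emph{low} types $[0,1]$ and density $\eta$ on the \emph{high} types $[4,5]$. For $t\in[0,1]$, set
\[
e(t)=11-t,\quad\kappa(t)=100e(t),\quad e(4+t)=9-t/8,\quad\kappa(4+t)=10.5-t/4.
\]
Low types strictly prefer assistance at $q\geq0.01$. High types strictly prefer manual production at $q\leq1$. Fix a D1 outcome. Since $U\geq0$, every signal with $\gamma(q)\leq5$ has $q<1$.

\textit{Most low types are revealed.} By Lemma~\ref{lem:underrating}, at an underrating signal $T$ contains an assisted type, so $\gamma\geq2$ there. A misassessed low type is therefore overrated by at least one, and a high type is underrated by at most three. By Bayes' rule, misassessed low types have mass at most $3\eta$. Every subinterval of $[0,1]$ of length $0.1$ thus contains a type with a revealing signal. That type produces manually, because its assessment is below $F$.

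Let $g(y)=\min_{\theta\in[0,1]}\{U(\theta)+e(\theta)y\}$, with minimizers $D(y)$. If $y<y'$, then $\max D(y)\leq\min D(y')$. A low type $\theta$ revealed at $q$ has $\theta\in D(100q)$ and $g(100q)=\theta$. A revealed type in $[0,0.1]$ gives $g(0)\leq0.1$, so $g(y)\leq0.1+11y$.

\textit{All high types are underrated.} Let $\gamma(\bar q)=3$. Since $\gamma\leq2+g$, we have $\bar q>0.01$. By \eqref{eq:proof}, $T(\bar q)$ contains a low type $\theta$. It is assisted, so $g(\bar q)=1$ and $\theta\in D(\bar q)$. Comparison with a revealed type in $[0.8,0.9]$ gives $\theta\geq0.8$. Hence $\gamma(q)\leq3+10.2(q-\bar q)$ for $q\geq\bar q$. A high type in $T(q)$ with $\bar q<q\leq1$ would give $\gamma(q)\geq3+10.25(q-\bar q)$. So high types almost surely receive assessments of at most three.

\textit{Their signals have no atom.} Suppose a positive mass of high types uses $x$. Then $x$ is underrating and $2\leq\gamma(x)\leq3$. Lemma~\ref{lem:underrating} gives a low type $\theta\in D(x)$ with $e(\theta)\leq10.5$, so $\theta\geq0.5$. Comparison with a revealed type in $[0.3,0.4]$ gives $g(x)\geq0.3$, and hence $x>0.01$. By \eqref{eq:proof}, $\gamma=2+g$ near $x$.

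The payoff $U$ is convex on $[0,1]$, being a supremum of affine functions. So $D(x)$ is an interval $[t_1,t_2]$, and $\gamma$ has left derivative $e(t_1)$ and right derivative $e(t_2)$ at $x$. Every high type in $T(x)$ has $\kappa\in[e(t_2),e(t_1)]$. These types have mass at most $4\eta(t_2-t_1)$, so $t_1<t_2$.

A type in $(t_1,t_2)$ belongs to $D(y)$ only for $y=x$. It can therefore use only $x$ or $x/100$. The latter signal has $\gamma\leq g(x)\leq1$, so it is not underrating and is used by a null set of senders. Almost all types in $(t_1,t_2)$ thus use $x$. Total overrating at $x$ is at least $(1-\eta)(t_2-t_1)$, whereas total underrating is at most $12\eta(t_2-t_1)$. This violates Bayes' rule.

High types therefore have an atomless signal distribution carried by the shared signals, and that set must be uncountable.
\end{proof}

\section{Proofs of the explicit solutions}

Along the path, all marginal costs lie between fixed positive bounds. Hence $\gamma$ is strictly increasing and bi-Lipschitz in $z$. Define $\gamma_M,T_M$ and $\gamma_A,T_A$ by replacing $c$ with $M$ and $A$. Each method $j$ has marginal cost strictly decreasing in ability. This is the \emph{single-crossing} property used below. It implies $\max T_j(z)\leq\min T_j(z')$ whenever $z<z'$.

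\subsection{Reduction to the path}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Fix a type $\theta^*$ and $k\in\{\kappa,e\}$, and put $r^*=k(\theta^*)/\rho(\theta^*)$. By Assumption~\ref{ass:advantage} and $p\geq0$, the function $k/\rho$ has a positive derivative. The ratio
\[
\frac{k(\theta)-k(\theta^*)}{\rho(\theta)-\rho(\theta^*)}
\]
is therefore less than $r^*$ for $\theta<\theta^*$, and so is its limit at $\theta^*$. By compactness, there is $r_0\in(0,r^*)$ such that
\begin{equation}
\label{eq:substitute}
r\rho(\theta)-k(\theta)>r\rho(\theta^*)-k(\theta^*)\quad\text{for all }\theta<\theta^*\text{ and }r\geq r_0.
\end{equation}

Divide the quality axis into finitely many segments. Take $k=e$ where $q<L$ and $\theta^*$ strictly prefers assistance, and $k=\kappa$ elsewhere. On each segment, $\theta^*$ has marginal cost $k(\theta^*)$ and every lower type has marginal cost at most $k(\theta)$. For $k=e$, this holds because $\kappa-e$ decreases, so lower types also use assistance. Within a segment, reduce quality and add $r\geq r_0$ units of hard evidence per unit removed. By \eqref{eq:substitute}, each lower type's threshold strictly rises relative to that of $\theta^*$.

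Suppose \eqref{eq:proof} fails at a signal $s$ off the path. Take $\theta^*=\min T(s)$ and substitute at rate $r^*$, segment by segment, until the path is reached at $s'$. The threshold of $\theta^*$ is unchanged, so $\min T(s')\geq\theta^*>\gamma(s)\geq\gamma(s')$. Thus \eqref{eq:proof} fails on the path too.

Now let $U$ be D1-proof, and suppose $\theta^*=\max T(s)\geq\gamma(s)$ at a signal off the path. A small substitution at rate $r_0$ strictly lowers the threshold of $\theta^*$. The resulting signal has $\min T(s')\geq\theta^*>\gamma(s')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Revealing signals lie on the path, where $\gamma$ is strictly increasing. Each type therefore has at most one. Apply parts (i)--(iii) of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Separation with an interval of abilities}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
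If $F=0$, then $N=0$ and Theorem~\ref{thm:main} gives separation. Let $F>0$, and take a separating D1 outcome. Each type is revealed at $z(\theta)=\gamma^{-1}(\theta)$. This function is continuous, and $z(\thL)=-Q$.

Suppose assistance minimizes some type's cost at its own signal. There is a smallest such type $\theta^*$. Because $F>0$, we have $z^*=z(\theta^*)>0$ and $\theta^*>\thL$. For $\theta<\theta^*$, adding the two types' incentive constraints gives
\[
A(z^*,\theta)-A(z^*,\theta^*)\geq M(z(\theta),\theta)-M(z(\theta),\theta^*).
\]
Divide by $\theta^*-\theta$ and let $\theta\uparrow\theta^*$. The result is $[\kappa'(\theta^*)-\epsilon'(\theta^*)]\min\{z^*,L\}\geq0$, contrary to Assumption~\ref{ass:advantage}. So every type strictly prefers manual production.

The manual threshold of type $\gamma(z)$ thus touches $\gamma$ from above at each $z\leq z(\thH)$. It follows that $\gamma'(z)=\partial_zM(z,\gamma(z))$ almost everywhere on that range. Hence $\gamma=\phi_0$ there, and $U=R_0$. The inequalities $R_0(\theta)+A(z,\theta)\geq\phi_0(z)$ now say that $F\geq F^*$.

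Conversely, let $F\geq F^*$ and $U=R_0$. For $z\leq\phi_0^{-1}(\thH)$, all thresholds are at least $\phi_0(z)$, with equality for type $\phi_0(z)$. For larger $z$, we have $\gamma(z)>\thH$. By Lemma~\ref{lem:path}, $U$ is D1-proof. Every type has a revealing signal, so Lemma~\ref{lem:test} gives a separating D1 outcome.
\end{proof}

\subsection{The closed form}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Write $E=E(x)$ and $P=\max\{P_M,P_A\}$. By \eqref{eq:twin},
\[
P_A=m^--M(\lambda x,\cdot)\quad\text{and}\quad P_M=m+E-A(x/\lambda,\cdot).
\]
If $P_M\geq P_A$ at $t=\fl m$, then
\[
m+E=P_M(t)+A(x/\lambda,t)>P_A(t)+A(x,t)=m.
\]
Thus admissibility implies $E>0$. Note also that $P_M-P_A$ is strictly increasing.

For any continuous $U$ and $z\geq0$, \eqref{eq:twin} gives
\[
\gamma_A(z)=F+bz+\gamma_M(\lambda z)\quad\text{and}\quad T_A(z)=T_M(\lambda z).
\]
The difference $\gamma_A-\gamma_M$ equals $F$ for $z\leq0$. For $z\geq0$, it falls at a rate of at least $\kappa(\thH)-e(\thL)>0$. It has a unique zero, which I call the \emph{crossing}. Below the crossing, $(\gamma,T)=(\gamma_M,T_M)$. Above it, $(\gamma,T)=(\gamma_A,T_A)$.

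\textit{Step 1: two auxiliary problems.} Suppose $m^-\geq\thL$ and $E>0$. The \emph{lower problem} has types $\Theta_-=\Theta\cap[\thL,m]$, cost $M$, signals $z\geq-Q$, and outside option $P$. The \emph{upper problem} has types $\Theta_+=\Theta\cap[\fl m,\thH]$, cost $A$, signals $z\geq x/\lambda$, and outside option $P_M$. I claim that the two expressions in \eqref{eq:V} satisfy (R1) and (R2) in these respective problems. By the comparison argument for Lemma~\ref{lem:riley}, they are then the only solutions.

Each expression is a maximum $W$ of branches for a single method, since $P_M=R_M[x,m]$ on $\Theta_-$. It is at least the outside option. Fix $z$, and let $a$ be the minimum threshold in the problem. One branch starts at the lowest signal, so $a$ is at least the lowest type. If $a$ is at least the highest type, \eqref{eq:proof} holds. Otherwise $t=\fl a$ is a type in the problem, and \eqref{eq:proof} holds if its threshold is $a$.

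Suppose its threshold exceeds $a$. By \eqref{eq:attain}, $t$ attains $W(t)$ at a point $(z',a')$ of some schedule with $a'\geq a$. If $z'<z$, that schedule offers more than $a$ at $z$, so all thresholds exceed $a$, a contradiction. Hence $z'\geq z$. Type $t$ strictly prefers $(z',a')$ to $(z,a)$, and by single crossing so does every higher type. The minimizers therefore lie below $t$. This proves (R1).

For (R2), suppose $W(\theta)$ exceeds the outside option. By \eqref{eq:attain}, $W(\theta)$ is attained at a point of a schedule with assessment $\theta$. No type obtains more than $W$ from that point, so its signal reveals $\theta$ in the auxiliary problem.

\textit{Step 2: joining the problems.} Suppose a continuous $U$ satisfies
\begin{equation}
\label{eq:contact}
U\geq P,\qquad U=P_A\text{ at some type }\theta\leq m,\qquad U(\fl m)=P_M(\fl m).
\end{equation}
Then the crossing is $x$, $\gamma(x)=m$, $\gamma(x/\lambda)=m+E$, and $P=P_M$ on $\Theta_+$. Since $\fl m\in T_M(x)=T_A(x/\lambda)$, single crossing gives
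\begin{equation}
\label{eq:split}
T(z)\subseteq\Theta_-\ \text{ if }z<x/\lambda\text{ and }z\neq x,
\qquad
T(z)\subseteq\Theta_+\ \text{ if }z>x/\lambda.
\end{equation}
Thus $(\gamma,T)$ agrees with its counterpart in the lower problem for $z<x$, and with its counterpart in the upper problem for $z>x/\lambda$. At all remaining path signals, in each of the three problems, the minimum threshold is at least $m$ and some minimizer is at most $m$. By Lemma~\ref{lem:path}, (R1) holds in the full game with outside option $P$ if and only if it holds in both auxiliary problems.

Given (R1), the same is true of (R2). Take a type with $U(\theta)>P(\theta)$. A signal verifying (R2) in the full game lies on the path by Lemma~\ref{lem:path}. If $\theta\leq m$, a signal verifying (R2) in the full game or the lower problem must lie below $x$, since the type's threshold exceeds $m$ from $x$ onward. If $\theta>m$, the type is outside $T(x)$ and $T_A(x/\lambda)$. By \eqref{eq:split}, a signal verifying (R2) in the full game or the upper problem must then exceed $x/\lambda$. The problems agree on these ranges.

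Consequently, under \eqref{eq:contact} and $m^-\geq\thL$, the function $U$ satisfies (R1) and (R2) in the full game if and only if $U=V$.

\textit{Step 3: parts (ii) and (iii).} If $(x,m)$ is admissible, $V$ is continuous and satisfies \eqref{eq:contact}. By Step 2, it is the Riley payoff relative to that contract. Since $N\leq1$, Theorem~\ref{thm:main}(iv) shows that the listed outcomes satisfy D1.

Conversely, take a nonseparating D1 outcome with payoff $U$ and shared contract $(x,m)$. Each type attains $U$ at some contract on the path. By \eqref{eq:twin}, it therefore attains $U$ at a manual contract whose payoff function is everywhere at most $U$. The functions $P_A$ and $P_M$ are also payoffs of manual contracts. By single crossing, a type that strictly prefers one manual contract to another shares this preference with all higher types or with all lower types. It follows that $\{U=P_A\}$ and $\{U=P_M\}$ are intervals of $\Theta$.

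By Lemma~\ref{lem:underrating}, the first interval contains a type at most $m$, and the second contains a type above $m$. The crossing is therefore $x$. Letting $z\uparrow x$ in \eqref{eq:proof} shows that $\{U=P_M\}$ also contains a type at most $m$, so it contains $\fl m$. Thus \eqref{eq:contact} holds. Moreover $m^-=\gamma_M(\lambda x)\geq\thL$. Step 2 gives $U=V$, and $(x,m)$ is admissible. This proves part (ii).

The two intervals are ordered because $P_M-P_A$ is increasing. Above $m$, formula \eqref{eq:V} gives $V=P_M$ exactly for $\theta\leq m+E$. A revealing signal for a type in $(m,m+E)$ would lie in $(x,x/\lambda)$, which \eqref{eq:split} excludes. Types above $m+E$ are revealed above the crossing, and the other types outside $I$ are revealed below it. This proves part (iii).

\textit{Step 4: part (i).} For $U=R_0$, \eqref{eq:attain} gives $\gamma_M=\phi_0$. The stated equation defines the crossing of $R_0$, so it has a unique positive root.

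At $(x_0,m_0)$, both $(\lambda x_0,m^-)$ and $(x_0,m_0)$ lie on $\phi_0$. Hence $V=R_0$ on $\Theta_-$. By \eqref{eq:attain}, $V=P_A$ at $\fl{m^-}$ and $V=P_M$ at $\fl{m_0}$. The pair is admissible, and $V$ is D1-proof by Steps 1 and 2, which did not require $m\leq\thH$. Types at most $m_0$ are revealed on $\phi_0$. Types at least $m_0+E$ are revealed on the assisted schedule. If there are no other types, Lemma~\ref{lem:test} gives a separating D1 outcome.

Conversely, take a separating D1 outcome, and let $x$ be its crossing. For $z<x$, put $t=\fl{\gamma(z)}$. This type is revealed manually at a signal no greater than $z$. By \eqref{eq:proof}, $T_M(z)$ contains a type no greater than $t$. Single crossing gives $t\in T_M(z)$. Therefore $\gamma$ solves \eqref{eq:schedule} with $j=M$ on $[-Q,x]$, starting from $\gamma(-Q)=\thL$. So $\gamma=\phi_0$ there, which implies $x=x_0$ and $\gamma(x)=m_0$.

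We also have $\gamma(x/\lambda)=F+bx/\lambda+\gamma_M(x)=m_0+E$. A type $\theta\in(m_0,m_0+E)$ would thus be revealed at some $z\in(x,x/\lambda)$. Then $\theta\in T_A(z)=T(\lambda z)$ and $\gamma(\lambda z)<\theta$, so $\lambda z$ would be underrating. Lemma~\ref{lem:underrating} requires $\gamma_A=\gamma_M$ at an underrating signal, but $\lambda z$ lies below the crossing. No such type exists.
\end{proof}

\subsection{The uniform example}
\label{app:example}

Here $b=0$, $\lambda=0.1$, and $E=F=0.475$. Taking $\rho=\kappa^2$ satisfies Assumption~\ref{ass:advantage}. Set $m=0.575$ and $t=0.3$, so that $m^-=0.1$. Write $R_1=R_M[\lambda x,m^-]$. On this branch, a type $\theta\geq m^-$ chooses
\[
q_1(\theta)=\lambda x+\log\frac{2-m^-}{2-\theta}.
\]
Choose $x$ so that $R_1(t)=P_M(t)$, that is,
\begin{equation}
\label{eq:example}
0.9\,x=\frac{m-t}{2-t}+\log\frac{2-m^-}{2-t}.
\end{equation}
This gives $x=0.3033\ldots$ and $q_1(m)=0.3180\ldots$. Hence
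\begin{equation}
\label{eq:strict}
2\lambda x<m^-<t<m,\qquad q_1(m)>x,\qquad m+E>1.
\end{equation}

Since $\phi_0(z)\leq2z$, a point of $\phi_0$ with $z\leq\lambda x$ gives type $\theta$ at most $\theta\lambda x<P_A(\theta)$. Beyond $\lambda x$, the schedule $\phi_0$ lies below that of $R_1$. Thus $R_0<R_1$. The function $R_1-P_M$ is convex, zero at $t$, and negative at $m$ because $q_1(m)>x$. It is therefore positive on $[0,t)$ and negative on $(t,m]$.

It follows that $(x,m)$ is admissible, with $\{V=P_A\}=[0,m^-]$ and $\{V=P_M\}=[t,1]$. Mean ability on their union is $(0.005+0.455)/0.8=m$. So $\alpha=\mathbf 1_I$ satisfies \eqref{eq:balance}.

Now hold the offer fixed and vary $m$. The balance equation is
\[
\int_0^{m-F}(\theta-m)\,d\theta+\int_t^1(\theta-m)\,d\theta=0.
\]
Its derivative in $t$ is $m-t\neq0$, so it determines $t$ continuously near $0.3$. Equation \eqref{eq:example} then determines $x$, and the strict inequalities \eqref{eq:strict} persist. Every $m$ near $0.575$ thus gives a D1 outcome, in which the identified types form the interval $(m-F,t)$.

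\end{document}
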